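\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb,a4wide}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}
\newcommand{\II}{\mathbb{I}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\bc}{\boldsymbol{c}}
\newcommand{\ve}{\varepsilon}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{claim}{Claim}

\begin{document}

\begin{center}
{\LARGE\bf Secular equations for interacting two-particle\\[4mm]
quantum graphs: a counterexample\\[4mm] and two corrected theorems}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace*{8mm}

\begin{abstract}
We re-examine the theorem of Bolte and Garforth that describes the spectrum of a
two-particle quantum graph with $\tilde\delta$-interactions by two secular equations.
It cannot be proved as stated: on a square, the equations miss the ground state and
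also produce values that are not eigenvalues. We give short proofs of two corrected
versions. On general graphs we find a necessary and sufficient condition for a Bethe
eigenfunction to exist. On equilateral stars we determine all eigenvalues and their
multiplicities, for all real interaction strengths and all self-adjoint conditions at
the centre.
\end{abstract}

\section{Introduction}

In this paper we ask how much of the spectrum of a two-particle quantum graph can be
read off from a finite determinant. For one particle the answer is well known from the
work of Kottos and Smilansky \cite{KS97}. For several particles, such a description
relies on the Bethe ansatz, which Lieb and Liniger \cite{LL63} applied to
$\delta$-interacting bosons on a circle and Gaudin \cite{Gau71} to bosons on an
interval. Caudrelier and Cramp\'e \cite{CC07} accommodated an impurity by making the
interaction non-local. Bolte and Garforth \cite{BG17} carried this $\tilde\delta$-interaction
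over to compact graphs. Their main result, Theorem 5.1, asserts that the non-zero
eigenvalues are the numbers $k_1^2+k_2^2$ for which $Z(k_1,k_2)=Z(k_2,k_1)=0$, where $Z$
is an explicit determinant. The same assertion is the two-particle case of the main
theorem of \cite{BG17b}.

We set out to simplify the proof of this theorem, but \emph{the theorem is false}, and
so we do not prove it at its stated strength. The argument in \cite{BG17} shows that a
Bethe function forces both determinants to vanish. Two further steps would be needed:
common zeros must give eigenfunctions, and every eigenvalue must arise in this way.
Theorem~\ref{thm:square} shows that both steps fail, for the same graph and the same
interaction strength. What can be retained is contained in two positive results.
Theorem~\ref{thm:general} recovers the implication established in \cite{BG17} and
supplies the correct converse, with one formula in place of the consistency relations
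for the Weyl group. Theorem~\ref{thm:star} is a full spectral theorem for equilateral
stars. For general graphs we do not determine the whole spectrum.

Several of our tools come from earlier work. The use of a common eigenvector of two
matrices, and the diagonalisation of the vertex scattering matrix, appear in \cite{CC07}.
Our eigenfunctions on stars are built from Gaudin's half-line solutions \cite{Gau71}.
Completeness of the Bethe ansatz for repulsive couplings is due to Dorlas \cite{Dor93} on
the circle, and to Emsiz \cite{Ems10} and van Diejen and Emsiz \cite{DE17} on Weyl alcoves.
These authors solve the Bethe equations by convexity and then deform the coupling to
zero. We use Liouville's theorem instead, which does not depend on the signs of the
couplings. The identity to which we apply it is a global relation in the sense of Fokas,
a device used on triangles in \cite{DF05,FK14}. None of these results is assumed below.

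Section~\ref{sec:one} fixes the one-particle notation. In Section~\ref{sec:two} we
describe the model, state the assertion of \cite{BG17} and factorise its determinant.
Equilateral stars are solved in Section~\ref{sec:star}, and general graphs are treated in
Section~\ref{sec:general}. Section~\ref{sec:square} contains the counterexample. It depends
only on Sections~\ref{sec:one} and~\ref{sec:two}.

\section{One-particle quantum graphs}\label{sec:one}

Let $\Gamma$ be a compact metric graph without loops or multiple edges. We label the edge
ends by $m=1,\dots,N$. The end $m$ is attached to the vertex $f(m)$, its edge has length
$l_m$, and the other end of that edge is $\bar m$. A function $\psi_m$ is written in the
coordinate $x\in[0,l_m]$ measured from $f(m)$, so that $\psi_{\bar m}(x)=\psi_m(l_m-x)$.
We impose local self-adjoint vertex conditions
\begin{align}\label{eq:AB}
A\Psi(0)+B\Psi'(0)=0,\qquad \Psi=(\psi_m)_{m=1}^N,
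\end{align}
and define $N\times N$ matrices by
\begin{align}
S(k)=-(A+ikB)^{-1}(A-ikB),\qquad (T(k)a)_m=e^{ikl_m}a_{\bar m}.
\end{align}

At each vertex, a self-adjoint condition can be written as
$(U-\II)\Psi(0)+i(U+\II)\Psi'(0)=0$ with $U$ unitary \cite[Theorem 1.4.4]{BK13}.
Diagonalising these unitaries gives an orthonormal basis $e_1,\dots,e_N$ of
$\mathbb{C}^N$, with each $e_j$ supported on the ends at a single vertex $v_j$. In this
basis \eqref{eq:AB} splits into scalar conditions $\psi'(0)=h_j\psi(0)$ with
$h_j\in\mathbb{R}\cup\{\infty\}$, where $h_j=\infty$ stands for $\psi(0)=0$. Hence
\begin{align}\label{eq:mu}
S(k)e_j=\mu_j(k)e_j,\qquad \mu_j(k)=\frac{k-ih_j}{k+ih_j},
\end{align}
with $\mu_j=-1$ if $h_j=\infty$. In particular, the matrices $S(k)$ commute with each
other and $S(k)S(-k)=\II$.

\section{Two-particle quantum graphs with $\tilde\delta$-interactions}\label{sec:two}

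A two-particle state has components $\psi_{mn}(x_1,x_2)$ on rectangles
$D_{mn}=(0,l_m)\times(0,l_n)$, and obeys \eqref{eq:AB} in each variable. Replacing $m$ by
$\bar m$, or $n$ by $\bar n$, only changes the coordinates on the rectangle. Whenever
$f(m)=f(n)$, the rectangle is cut along the \emph{wall}
$0<x_1=x_2<\min(l_m,l_n)$. We write $\psi_{mn}^+$ for the function on $x_1>x_2$ and
$\psi_{mn}^-$ for the function on $x_1<x_2$. The $\tilde\delta$-interaction of strength
$\alpha\in\mathbb{R}$ is defined in \cite[Section 5]{BG17} by requiring, on all walls,
\begin{align}\label{eq:delta}
\psi_{mn}^+=\psi_{nm}^-,\qquad
(\partial_1-\partial_2-2\alpha)\psi_{mn}^+=(\partial_1-\partial_2)\psi_{nm}^-.
\end{align}
Let $H$ be any self-adjoint operator that acts as $-\partial_1^2-\partial_2^2$ on all
functions which satisfy these conditions and are smooth up to the boundary of each piece.
This includes the Laplacian of \cite{BG17}. In Sections~\ref{sec:star} and~\ref{sec:square}
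we find orthogonal bases of such functions consisting of eigenfunctions, so that $H$ is
unique in those cases.

\subsection{Exchange symmetry}

The conditions are invariant under exchange of the particles. We may therefore assume that
$\psi_{mn}(x_1,x_2)=\ve\psi_{nm}(x_2,x_1)$, with $\ve=+$ for bosons and $\ve=-$ for
fermions. Then $\psi^+_{mn}(x_1,x_2)=\ve\psi^-_{nm}(x_2,x_1)$, and \eqref{eq:delta} becomes
\begin{align}\label{eq:wall}
(\partial_2-\partial_1)\psi^-_{mn}=\alpha\psi^-_{mn}\quad(\ve=+),
\qquad\qquad \psi^-_{mn}=0\quad(\ve=-),
\end{align}
together with the mirror images of these conditions for $\psi^+_{mn}$. Thus each side of a
wall carries a Robin condition for bosons and a Dirichlet condition for fermions.

\subsection{The secular determinant}

On $\mathbb{C}^N\otimes\mathbb{C}^N$ let $\TT$ interchange the factors, and let
$\bc=\diag(c_{mn})$, where $c_{mn}=1$ if $f(m)=f(n)$ and $c_{mn}=0$ otherwise. With
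$\sigma=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, the determinant of
\cite{BG17} is
\begin{align}
Z(p,q)&=\det\big[\II-(\II_2\otimes\II\otimes T(q))\,Y(q-p)\,
(\II_2\otimes S(q)\otimes\II)\,Y(q+p)\big],\\
Y(k)&=\frac{k\sigma-i\alpha}{k+i\alpha}\otimes\bc+\sigma\otimes(\II-\bc)\TT.
\end{align}
The assertion under discussion is the following.

\begin{claim}[{\cite[Theorem 5.1]{BG17}}]
The non-zero eigenvalues of $H$ are the numbers $E=k_1^2+k_2^2\neq0$ for which
\begin{align}\label{eq:secular}
Z(k_1,k_2)=Z(k_2,k_1)=0,
\end{align}
and their multiplicities are those of the solutions.
\end{claim}

On the eigenspace $\sigma=\ve$ the matrix $Y(k)$ reduces to
\begin{align}
Y_\ve(k)=s_\ve(k)\bc+\ve(\II-\bc)\TT,\qquad
s_+(k)=\frac{k-i\alpha}{k+i\alpha},\quad s_-(k)=-1.
\end{align}
The projection $\bc$ commutes with $\TT$ and, by locality, with $S(q)\otimes\II$. Setting
$\rho_\ve(p,q)=s_\ve(q-p)s_\ve(q+p)$, we obtain
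\begin{align}\label{eq:K}
\begin{split}
K_\ve(p,q)&:=Y_\ve(q-p)(S(q)\otimes\II)Y_\ve(q+p)\\
&\phantom{:}=\rho_\ve(p,q)(S(q)\otimes\II)\bc+(\II\otimes S(q))(\II-\bc).
\end{split}
\end{align}
Put $M_\ve(p,q)=(\II\otimes T(q))K_\ve(p,q)$ and $Z_\ve=\det[\II-M_\ve]$. Then $Z=Z_+Z_-$,
and $Z_+$ is the bosonic determinant of \cite{BG17}. On $e_j\otimes\mathbb{C}^N$ the
matrix $\bc$ acts as $\II\otimes\Pi_j$, where $\Pi_j$ projects onto the ends at $v_j$.
These subspaces are therefore invariant under $M_\ve$, and
\begin{align}\label{eq:factor}
Z_\ve(p,q)=\prod_{j=1}^N\det\Big[\II-T(q)\big(\rho_\ve(p,q)\mu_j(q)\Pi_j
+S(q)(\II-\Pi_j)\big)\Big].
\end{align}

We call $(k_1,k_2)\in\mathbb{C}^2$ \emph{regular} if the four numbers $\pm k_1,\pm k_2$ are
distinct, $(k_1\pm k_2)^2\neq-\alpha^2$, and the matrices $A\pm ik_1B$ and $A\pm ik_2B$ are
invertible. Real pairs with $0<k_1<k_2$ are always regular.

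\section{Two-particle equilateral stars}\label{sec:star}

Consider a star with $d$ edges of length $l$ and Dirichlet conditions at the outer
vertices. Let $m,n\in\{1,\dots,d\}$ label the ends at the centre, and let $h_1,\dots,h_d$
be the parameters of the central vertex. A state of symmetry $\ve$ is determined by the
functions $\psi^-_{mn}$ on the triangle $\Omega=\{0<x<y<l\}$. On $\Omega$ no boundary
condition acts on the index $n$, and only the one at $x=0$ acts on $m$. Expanding the
first index in the basis $(e_j)$ thus leaves, for each $h=h_j$, $d$ copies of the scalar
problem
\begin{align}\label{eq:scalar}
-\Delta\psi=E\psi,\qquad \partial_x\psi=h\psi\ \text{ at }x=0,\qquad
\psi=0\ \text{ at }y=l,\qquad \text{\eqref{eq:wall} at }x=y.
\end{align}

Let $u_\lambda$ solve $-u''=\lambda u$ with $(u(0),u'(0))=(1,h)$, or $(0,1)$ if $h=\infty$.
It is entire in $\lambda$. For fixed $E\in\mathbb{R}$ define
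\begin{align}\label{eq:z}
z_+(\lambda)=(\alpha^2+E-2\lambda)u_\lambda(l)+2\alpha u_\lambda'(l),\qquad
z_-(\lambda)=u_\lambda(l),
\end{align}
and count the common zeros of $z_\ve(\lambda)$ and $z_\ve(E-\lambda)$ by
\begin{align}\label{eq:nu}
\nu_\ve(E;h)=\sum_{\lambda\in\mathbb{C}}
\min\{\ord_\lambda z_\ve,\ \ord_{E-\lambda}z_\ve\}.
\end{align}
We shall show that $E$ has multiplicity $\lfloor\nu_\ve/2\rfloor$ in \eqref{eq:scalar}.

For fermions this is immediate. The zeros of $z_-$ are the eigenvalues of a regular
Sturm--Liouville problem, and are real and simple. The antisymmetrised products of the
corresponding $u_\lambda$ solve \eqref{eq:scalar} and form an orthogonal basis of
$L^2(\Omega)$. So the multiplicity of $E$ is the number of unordered pairs of distinct
zeros with sum $E$, which is $\lfloor\nu_-/2\rfloor$.

For bosons we write $z=z_+$ and $\nu=\nu_+$, and compare the eigenspace with a space of
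rational functions.

\subsection{Half-line solutions}

Let $\lambda=-\kappa^2\to\infty$ in the half-plane $\operatorname{Re}\lambda\le E/2$. We
can take $\operatorname{Re}\kappa\ge|\kappa|/2$. Since $u_\lambda(x)$ equals
$\cosh\kappa x+h\kappa^{-1}\sinh\kappa x$, or $\kappa^{-1}\sinh\kappa x$ if $h=\infty$, we have
$u_\lambda(l)\neq0$ for large $|\lambda|$, and
\begin{align}\label{eq:asym}
\|u_\lambda\|_{H^1(0,l)}=O(|\kappa u_\lambda(l)|),\qquad
z(\lambda)=2\kappa^2u_\lambda(l)(1+o(1)).
\end{align}
Thus $z$ has finitely many zeros in this half-plane, and $\nu$ is finite.

Let $\mathcal{R}$ be the space of rational functions $r$ such that $r(\infty)=0$,
$r(E-\lambda)=r(\lambda)$ and $rz$ is entire. Let $Q$ be the monic polynomial of degree
$\nu$ whose zeros are those counted in \eqref{eq:nu}. As a polynomial in $\lambda-E/2$ it
has the parity of $\nu$. The elements of $\mathcal{R}$ are the quotients $P/Q$ in which
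$P$ has the same parity and degree less than $\nu$. Hence
\begin{align}
\dim\mathcal{R}=\lfloor\nu/2\rfloor.
\end{align}

Following Gaudin, we set $\phi_\lambda=L\chi_\lambda$, where
\begin{align}
\begin{split}
\chi_\lambda(x,y)&=u_\lambda(x)u_{E-\lambda}(y)-u_{E-\lambda}(x)u_\lambda(y),\\
L&=(\partial_y+\alpha)^2-\partial_x^2
=(\partial_y-\partial_x+\alpha)(\partial_y+\partial_x+\alpha).
\end{split}
\end{align}
Then $-\Delta\phi_\lambda=E\phi_\lambda$. The condition at $x=0$ holds because $L$ contains
$\partial_x$ only through $\partial_x^2$. The condition at $x=y$ holds because
\begin{align}
(\partial_y-\partial_x-\alpha)\phi_\lambda
=\big((\partial_y-\partial_x)^2-\alpha^2\big)(\partial_y+\partial_x+\alpha)\chi_\lambda
\end{align}
is antisymmetric in $x$ and $y$. On the remaining side,
\begin{align}\label{eq:top}
\phi_\lambda(x,l)=z(E-\lambda)u_\lambda(x)-z(\lambda)u_{E-\lambda}(x).
\end{align}

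\subsection{Construction of eigenfunctions}

For $r\in\mathcal{R}$ let $\psi_r=\oint r(\lambda)\phi_\lambda\,d\lambda$, taken over a
circle centred at $E/2$ that encloses all poles. At $y=l$ the integrand is entire by
\eqref{eq:top}. Hence $\psi_r$ is an entire solution of \eqref{eq:scalar}.

The map $r\mapsto\psi_r$ is injective. Indeed, by the symmetry of $r$ we have
$\psi_r=L\chi$, where
\begin{align}\label{eq:chi}
\chi=\oint r(\lambda)\chi_\lambda\,d\lambda
=2\oint r(\lambda)u_\lambda(x)u_{E-\lambda}(y)\,d\lambda.
\end{align}
Suppose that $\psi_r=0$. The antisymmetric function $\eta=(\partial_y+\partial_x+\alpha)\chi$
vanishes on the diagonal and satisfies $(\partial_y-\partial_x+\alpha)\eta=0$, so $\eta=0$.
It follows that $\chi=e^{-\alpha x}w(y-x)$ with $w(0)=0$. The condition at $x=0$ reads
$w'=-(\alpha+h)w$, or $w=0$ if $h=\infty$. In either case $\chi=0$. Now apply
$(-\partial_x^2)^n$ to \eqref{eq:chi}, and also $\partial_x\partial_y$ if $h=\infty$, and
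put $x=y=0$. This gives $\oint\lambda^nr(\lambda)\,d\lambda=0$ for all $n\ge0$, so $r=0$.

\subsection{Completeness}

Let $V=H^1(\Omega)$, and let $V_0$ be the subspace of functions that vanish at $y=l$. Put
\begin{align}
\mathfrak{q}(\psi,\Phi)=\int_\Omega(\nabla\psi\cdot\nabla\Phi-E\psi\Phi)
+h\int_0^l(\psi\Phi)(0,y)\,dy+\alpha\int_0^l(\psi\Phi)(t,t)\,dt.
\end{align}
If $h=\infty$, we omit the middle term and require the functions in $V$ to vanish at $x=0$.
A weak solution of \eqref{eq:scalar} is a $\psi\in V_0$ with $\mathfrak{q}(\psi,\Phi)=0$ for
all $\Phi\in V_0$. By the trace inequality and Rellich's theorem, $L^2(\Omega)$ has an
orthonormal basis of weak solutions with real values of $E$.

Fix a weak solution $\psi$. For $\Phi\in V$, the number $\mathfrak{q}(\psi,\Phi)$ depends
only on $\Phi(\cdot,l)$. Regard $u_\lambda(x)$ as an element of $V$ and define the entire
function $G(\lambda)=\mathfrak{q}(\psi,u_\lambda)$. Green's formula gives
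$\mathfrak{q}(\psi,\phi_\lambda)=0$, since $\phi_\lambda$ satisfies the boundary conditions
on two sides and $\psi$ vanishes on the third. By \eqref{eq:top} this means
\begin{align}
z(E-\lambda)G(\lambda)=z(\lambda)G(E-\lambda).
\end{align}
So the meromorphic function $r=G/z$ is invariant under $\lambda\mapsto E-\lambda$. By
\eqref{eq:asym} it is $O(|\lambda|^{-1/2})$ at infinity in the half-plane
$\operatorname{Re}\lambda\le E/2$, and by invariance also in the opposite half-plane.
Liouville's theorem now shows that $r$ is rational, and so $r\in\mathcal{R}$.

The linear map $\psi\mapsto r$ is injective as well. Suppose that $G=0$. The $u_\lambda$
with $u_\lambda'(l)=0$ are the eigenfunctions of a regular Sturm--Liouville problem. Their
span is therefore dense in its form domain, which is $H^1(0,l)$, with the constraint
$u(0)=0$ if $h=\infty$. Hence $\mathfrak{q}(\psi,\Phi)=0$ for every smooth $\Phi$ supported
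in a small disc centred on the open side $y=l$. The extension of $\psi$ by zero across this
side then solves $-\Delta\psi=E\psi$ weakly in the disc. Such solutions are real analytic,
so $\psi$ vanishes in the disc, and hence on $\Omega$.

The two injections show that the space of weak solutions has dimension
$\lfloor\nu/2\rfloor$ and consists of the functions $\psi_r$. These are smooth, so they
give a complete system of bosonic eigenfunctions of $H$. We have proved the following.

\begin{thm}\label{thm:star}
Consider an equilateral star with $d$ edges, Dirichlet conditions at the outer vertices,
any self-adjoint condition at the centre, and any $\alpha\in\mathbb{R}$. Then $H$ has
discrete spectrum, and the multiplicity of each $E\in\mathbb{R}$ is
\begin{align}
d\sum_{j=1}^d\left(\left\lfloor\frac{\nu_+(E;h_j)}{2}\right\rfloor
+\left\lfloor\frac{\nu_-(E;h_j)}{2}\right\rfloor\right).
\end{align}
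\end{thm}

To compare this with \cite[Theorem 4.1]{BG17}, note that the determinant used there for
stars is
\begin{align}
Z_e(k_2,k_1)=\prod_{j=1}^d\prod_{\ve=\pm}
\big(1+e^{2ik_2l}\mu_j(k_2)\rho_\ve(k_1,k_2)\big).
\end{align}
Let $(k_1,k_2)$ be regular with $k_1^2+k_2^2=E$, and let $h=h_j$. Then $u_{k_2^2}(y)$ is a
non-zero multiple of $e^{-ik_2y}+\mu_j(k_2)e^{ik_2y}$. Moreover,
\begin{align}
(\alpha\pm ik_2)^2+k_1^2=-(k_2-k_1\mp i\alpha)(k_2+k_1\mp i\alpha).
\end{align}
Hence the factor labelled $(j,\ve)$ is a non-zero multiple of $z_\ve(k_2^2)$. The correct
quantisation rule is thus that \emph{the same factor} vanishes in $Z_e(k_1,k_2)$ and in
$Z_e(k_2,k_1)$.

\section{General two-particle quantum graphs}\label{sec:general}

We now return to an arbitrary $\Gamma$. Fix $\ve$ and a regular pair $(k_1,k_2)$. The ansatz
of \cite{BG17} represents $\psi^-_{mn}$, in the star representation, by the components of
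\begin{align}
F(x,y)=\sum_{(p,q)}a(p,q)e^{i(px+qy)},\qquad a(p,q)\in\mathbb{C}^N\otimes\mathbb{C}^N,
\end{align}
where $(p,q)$ runs over the eight signed permutations of $(k_1,k_2)$. For states of
symmetry $\ve$, the conditions imposed there are:
\begin{enumerate}
\item $F$ satisfies \eqref{eq:AB} at $x=0$ in its first index;
\item $F_{mn}$ satisfies \eqref{eq:wall} at $x=y$ if $c_{mn}=1$, and
$F_{mn}(x,y)=\ve F_{nm}(y,x)$ if $c_{mn}=0$;
\item $F_{mn}(x,y)=F_{m\bar n}(x,l_n-y)$.
\end{enumerate}
We call such an $F$ a \emph{Bethe function}.

\subsection{Amplitudes}

Comparing coefficients of exponentials turns the three conditions into
\begin{align}
a(p,q)&=(S(p)\otimes\II)\,a(-p,q),\label{eq:r1}\\
a(q,p)&=Y_\ve(p-q)\,a(p,q),\label{eq:r2}\\
a(p,-q)&=(\II\otimes T(q))\,a(p,q).\label{eq:r3}
\end{align}
Each of $S$, $Y_\ve$ and $T$ is inverted by changing the sign of its argument. So each
relation is equivalent to the one in which its two amplitudes are interchanged.

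The relations \eqref{eq:r1} and \eqref{eq:r2} link the eight amplitudes in one closed chain.
The three links $(p,-q)\to(-q,p)\to(q,p)\to(p,q)$ give $a(p,q)=K_\ve(p,q)a(p,-q)$. The two
halves of the chain from $(-k_1,-k_2)$ to $(k_1,k_2)$ therefore give the matrices
\begin{align}
K_\ve(k_1,k_2)(S(k_1)\otimes\II)\qquad\text{and}\qquad
(S(k_1)\otimes\II)K_\ve(-k_1,k_2).
\end{align}
They agree, because \eqref{eq:K} shows that $K_\ve(p,q)$ is even in $p$ and commutes with
$S(p)\otimes\II$. Hence $a=a(-k_1,-k_2)$ can be chosen freely, and it determines the other
amplitudes.

Relation \eqref{eq:r3} now says that $M_\ve(p,q)$ fixes $a(p,-q)$. As noted above, it is
unchanged under $q\mapsto-q$. It is also unchanged under $p\mapsto-p$, by the same two
properties of $K_\ve$. So it suffices to impose it at $(-k_1,k_2)$ and $(-k_2,k_1)$, which gives
\begin{align}\label{eq:common}
M_\ve(k_1,k_2)\,a=a,\qquad M_\ve(k_2,k_1)\,Y_\ve(k_2-k_1)a=Y_\ve(k_2-k_1)a.
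\end{align}
This calculation does not use the absence of loops and multiple edges.

\subsection{Eigenfunctions}

It remains to transfer a Bethe function to $\Gamma$. Assign $F_{mn}(x_1,x_2)$ to the side
$x_1=0$ of $D_{mn}$, and $\ve F_{nm}(x_2,x_1)$ to the side $x_2=0$. By condition~3, each of
the four sides of a rectangle then carries one well-defined entire function. By
condition~2, the two sides that meet at a corner $(m,n)$ with $c_{mn}=0$ carry the same
function.

For two different edges at most one corner has $c_{mn}=1$. So all four functions coincide,
and we use this function on the whole rectangle. For two copies of the same edge, the
corners $(m,\bar m)$ and $(\bar m,m)$ have $c_{m\bar m}=c_{\bar mm}=0$. So the two sides of
each triangle carry the same function, which we use on that triangle. The resulting state
has symmetry $\ve$, and satisfies the vertex and wall conditions by conditions 1 and~2.
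It is non-zero if $F$ is, because every $F_{mn}$ occurs on an open set. This gives our
general result.

\begin{thm}\label{thm:general}
Let $\Gamma$ carry local self-adjoint vertex conditions, let $\alpha\in\mathbb{R}$, and let
$(k_1,k_2)$ be regular. The Bethe functions of symmetry $\ve$ form a space isomorphic to
the space of solutions $a$ of \eqref{eq:common}. If its dimension $M$ is positive, then
\eqref{eq:secular} holds, and $k_1^2+k_2^2$ is an eigenvalue of $H$ of multiplicity at
least $M$.
\end{thm}

The secular equations only say that each equation in \eqref{eq:common} has a non-zero
solution of its own, possibly for different $\ve$. The gap can be as large as possible.
Let $\ve=+$ and $\alpha\neq0$, and consider two different edges with a common vertex. We
have just seen that a single entire function occupies both sides of their wall. It
satisfies $\pm(\partial_2-\partial_1)\psi=\alpha\psi$ there for both signs. So it has zero
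Cauchy data, and vanishes identically.

Now let $\Gamma$ be a four-cycle or a tetrahedron with Kirchhoff conditions. The only
components $F_{mn}$ not yet shown to vanish are those in which the two edges are equal or
opposite. In both cases every other edge at $f(m)$ is a neighbour of the edge of $n$, and
different from it. The Kirchhoff conditions then give
$F_{mn}(0,y)=\partial_xF_{mn}(0,y)=0$, so these components vanish too.

\begin{cor}
On a four-cycle or a tetrahedron with Kirchhoff conditions and arbitrary edge lengths,
there is no non-zero bosonic Bethe function with regular momenta when $\alpha\neq0$.
\end{cor}

\section{The square}\label{sec:square}

Let $\Gamma$ be the cycle with four edges of length one and Kirchhoff conditions, and let
$0<\alpha\le1/5$. We calculate the spectrum and the solutions of \eqref{eq:secular}
separately.

Put $\theta(t)=\arctan(\alpha/t)$ for $t>0$, and $\theta(0)=\pi/2$. Since $\theta$ is
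decreasing, the equations
\begin{align}
t_j-\theta(t_j)=\frac{j\pi}{4}\quad(j\ge-2),\qquad\qquad
w_n-2\theta(w_n)=n\pi\quad(n\ge0)
\end{align}
define increasing sequences of non-negative numbers. Clearly $t_{-2}=0$, $t_0<w_0$ and
$w_n>n\pi$. From $t\theta(t)<\alpha$ we also obtain
\begin{align}\label{eq:bounds}
t_0^2<\alpha,\qquad w_0^2<2\alpha,\qquad
\Big(\frac{j\pi}{4}\Big)^2<t_j^2<\Big(\frac{j\pi}{4}\Big)^2+2\alpha\quad(j\ge0).
\end{align}

\subsection{Spectrum}

Identify $\Gamma$ with $\mathbb{R}/4\mathbb{Z}$, with the vertices at the integers. The
vertex conditions just require $C^1$ matching. In the coordinates $\xi=x_1+x_2$ and
$\zeta=x_2-x_1$, the torus $\Gamma\times\Gamma$ with its diagonal removed is the cylinder
$\xi\in\mathbb{R}/8\mathbb{Z}$, $0<\zeta<4$.

The walls other than the diagonal are the segments $(x_1,x_2)=(v-t,v+t)$ with $0<|t|<1$
and $v\in\mathbb{Z}$. Those with $t>0$ are the segments $\xi\in2\mathbb{Z}$, $0<\zeta<2$,
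and those with $t<0$ are the segments $\xi\in2\mathbb{Z}$, $2<\zeta<4$. Together they cut
the cylinder into four copies of the rectangle $(0,2)\times(0,4)$. Particle exchange acts
as $(\xi,\zeta)\mapsto(\xi+4,4-\zeta)$ and interchanges these copies in pairs.

Each symmetry class therefore consists of two copies of $-2(\partial_\xi^2+\partial_\zeta^2)$
on this rectangle. By \eqref{eq:wall}, the boundary condition for bosons is
$2\partial_{\mathrm{in}}\psi=\alpha\psi$, where $\partial_{\mathrm{in}}$ is the inward
derivative $\pm\partial_\xi$ or $\pm\partial_\zeta$. For fermions it is $\psi=0$.
Separation of variables gives the orthogonal basis
\begin{align}
\cos\Big(\frac{w_n\xi}{2}-\theta(w_n)\Big)\cos\Big(\frac{t_{2j}\zeta}{2}-\theta(t_{2j})\Big),
\qquad n,j\ge0,
\end{align}
for bosons, and products of sines for fermions. The eigenvalues of $H$ are thus exactly
\begin{align}\label{eq:spec}
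\frac{w_n^2+t_{2j}^2}{2}\quad(n,j\ge0)\qquad\text{and}\qquad
\frac{\pi^2n^2}{2}+\frac{\pi^2j^2}{8}\quad(n,j\ge1).
\end{align}

By \eqref{eq:bounds}, the lowest eigenvalue $E_0=(w_0^2+t_0^2)/2$ satisfies
\begin{align}\label{eq:E0}
t_0^2<E_0<\frac{3\alpha}{2}<\frac{\pi^2}{32}.
\end{align}
The only numbers in \eqref{eq:spec} that can be at most $\pi^2/2$ are $E_0$ and
$(w_0^2+t_2^2)/2$. Both are less than $\pi^2/8+2\alpha$. Hence
\begin{align}\label{eq:gap}
H\ \text{has no eigenvalue in}\ \Big[\frac{\pi^2}{8}+2\alpha,\ \frac{\pi^2}{2}\Big].
\end{align}

\subsection{Solutions of the secular equations}

At every vertex $S(q)$ interchanges the two ends, so $\mu_j=\pm1$. In each of the eight
factors of \eqref{eq:factor}, the matrix subtracted from $\II$ describes a wave that leaves
$v_j$, travels round the cycle, is reflected at $v_j$, travels back and is reflected again.
It is a weighted cyclic permutation of the eight ends, and the product of its weights is
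$\rho_\ve^2e^{8iq}$. With $\gamma(t)=s_+(t)^2e^{4it}$ we find
\begin{align}\label{eq:Zsquare}
Z_+(p,q)=\big(1-\gamma(q-p)\gamma(q+p)\big)^8,\qquad Z_-(p,q)=\big(1-e^{8iq}\big)^8.
\end{align}
We have $\gamma(-t)=1/\gamma(t)$. Since $\alpha>0$, we have $|\gamma|<1$ in the upper
half-plane and $|\gamma|>1$ in the lower one. For $t\ge0$ we have
$\gamma(t)=e^{4i(t-\theta(t))}$. So the complex solutions of $\gamma(t)^2=1$ are the numbers
$\pm t_j$, and $\gamma(t_j)=(-1)^j$.

Let $(k_1,k_2)\in\mathbb{C}^2$ be any solution of \eqref{eq:secular}, regular or not. Put
$k_\pm=k_2\pm k_1$, so that $E=k_1^2+k_2^2=(k_+^2+k_-^2)/2$. There are two cases.
\begin{enumerate}
\item The factor $Z_+$ vanishes in both equations. This happens if and only if
$\gamma(k_+)\gamma(k_-)=1=\gamma(k_+)/\gamma(k_-)$, that is,
$\gamma(k_+)=\gamma(k_-)=\pm1$. Then $E=(t_i^2+t_j^2)/2$ for some $i,j\ge-2$.
\item The factor $Z_-$ vanishes in at least one equation, say $k_1\in\frac{\pi}{4}\mathbb{Z}$.
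The other equation gives $k_2\in\frac{\pi}{4}\mathbb{Z}$ or $\gamma(k_+)\gamma(k_-)=1$. In
both cases $k_2$ is real, as $k_+$ and $k_-$ have the same imaginary part. So either
$E\ge\pi^2/16$, or $k_1=0$ and $\gamma(k_2)^2=1$. In the latter event $E=t_j^2$ for some
$j\ge-2$.
\end{enumerate}
Since $t_1>\pi/4$, every solution has $E\le t_0^2$ or $E>\pi^2/32$. By \eqref{eq:E0}, no
solution gives $E_0$.

On the other hand, take $k_-=t_1$ and $k_+=t_3$. Then $0<k_1<k_2$, and
$\gamma(k_+)=\gamma(k_-)=-1$, so this is a solution of the first kind. By
\eqref{eq:bounds}, its energy $E_*=(t_1^2+t_3^2)/2$ satisfies
\begin{align}
\frac{\pi^2}{8}+2\alpha<\frac{5\pi^2}{16}<E_*<\frac{5\pi^2}{16}+2\alpha<\frac{\pi^2}{2}.
\end{align}
By \eqref{eq:gap}, $E_*$ is not an eigenvalue. Both inclusions in the Claim therefore fail,
however multiplicities are defined.

\begin{thm}\label{thm:square}
Let $\Gamma$ be the cycle with four edges of length one and Kirchhoff conditions, and let
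$0<\alpha\le1/5$.
\begin{enumerate}
\item The lowest eigenvalue of $H$ is positive and bosonic. It is not of the form
$k_1^2+k_2^2$ for any complex solution of \eqref{eq:secular}.
\item The equations \eqref{eq:secular} have a real solution with $0<k_1<k_2$ for which
$k_1^2+k_2^2$ is not an eigenvalue of $H$.
\end{enumerate}
Both statements remain true when $Z$ is replaced by the bosonic determinant $Z_+$.
\end{thm}

{\small
\begin{thebibliography}{BG17b}

\bibitem[BG17]{BG17}
J.~Bolte and G.~Garforth, \emph{Exactly solvable interacting two-particle quantum graphs},
J. Phys. A: Math. Theor. \textbf{50} (2017), 105101. Statements and numbering refer to the
2016 preprint, arXiv:1609.00828.

\bibitem[BG17b]{BG17b}
J.~Bolte and G.~Garforth, \emph{Solvable models of interacting $n$-particle systems on
quantum graphs}, arXiv:1704.00469.

\bibitem[BK13]{BK13}
G.~Berkolaiko and P.~Kuchment, \emph{Introduction to quantum graphs}, Mathematical Surveys
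and Monographs, vol.~186, AMS, 2013.

\bibitem[CC07]{CC07}
V.~Caudrelier and N.~Cramp\'e, \emph{Exact results for the one-dimensional many-body
problem with contact interaction: including a tunable impurity}, Rev. Math. Phys.
\textbf{19} (2007), 349--370.

\bibitem[DE17]{DE17}
J.~F. van Diejen and E.~Emsiz, \emph{Orthogonality of Bethe Ansatz eigenfunctions for the
Laplacian on a hyperoctahedral Weyl alcove}, Comm. Math. Phys. \textbf{350} (2017),
1017--1067, arXiv:1602.02152.

\bibitem[DF05]{DF05}
G.~Dassios and A.~S. Fokas, \emph{The basic elliptic equations in an equilateral triangle},
Proc. R. Soc. A \textbf{461} (2005), 2721--2748.

\bibitem[Dor93]{Dor93}
T.~C. Dorlas, \emph{Orthogonality and completeness of the Bethe Ansatz eigenstates of the
nonlinear Schroedinger model}, Comm. Math. Phys. \textbf{154} (1993), 347--376.

\bibitem[Ems10]{Ems10}
E.~Emsiz, \emph{Completeness of the Bethe ansatz on Weyl alcoves}, Lett. Math. Phys.
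\textbf{91} (2010), 61--70, arXiv:1009.4487.

\bibitem[FK14]{FK14}
A.~S. Fokas and K.~Kalimeris, \emph{Eigenvalues for the Laplace operator in the interior of
an equilateral triangle}, Comput. Methods Funct. Theory \textbf{14} (2014), 1--33.

\bibitem[Gau71]{Gau71}
M.~Gaudin, \emph{Boundary energy of a Bose gas in one dimension}, Phys. Rev. A \textbf{4}
(1971), 386--394.

\bibitem[KS97]{KS97}
T.~Kottos and U.~Smilansky, \emph{Quantum chaos on graphs}, Phys. Rev. Lett. \textbf{79}
(1997), 4794--4797.

\bibitem[LL63]{LL63}
E.~H. Lieb and W.~Liniger, \emph{Exact analysis of an interacting Bose gas. I. The general
solution and the ground state}, Phys. Rev. \textbf{130} (1963), 1605--1616.

\end{thebibliography}}

\end{document}
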